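\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak identities of symmetric matrices]
{Weak identities of symmetric matrices\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a basis of the weak identities of the symmetric $2\times 2$ matrices over every field.
Over an infinite field the standard identity of degree four and the metabelian identity form a basis
exactly when the characteristic is not 2 or 3. In characteristic 3 one more identity, of degree six, is needed.
Over an infinite field of characteristic 2 there is no finite basis, and the same is true for the symmetric matrices
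of every order $n\geq 2$. Over all other fields every weak T-ideal containing the identities of the
symmetric $2\times 2$ matrices has a finite basis.
\end{abstract}

\maketitle

Let $K$ be a field of characteristic $p\geq 0$. We write $K_n$ for the algebra of $n\times n$ matrices and $H(K_n)$ for its
subspace of symmetric matrices. Problem 2.96 of the Dniester Notebook \cite{Dn}, posed by A.M. Slinko, asks for a basis of the
weak identities of the pair $(K_2,H(K_2))$. For $p=0$ V.S. Drensky \cite{D} proved that a basis is given by
\begin{gather}
S_4(x_1,x_2,x_3,x_4)=0,\label{st}\\
[[x_1,x_2],[x_3,x_4]]=0;\label{met}
\end{gather}
see also the survey \cite{Ds}. Over infinite fields of odd characteristic, bases are known for the weak identities of $(K_2,sl_2)$
\cite{Ko} and for the identities with involution of $K_2$ \cite{CK2}. The latter involve skew-symmetric variables and a larger set of
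substitutions, so they do not answer Slinko's question. We know of no earlier answer for $p>0$.
In this paper we solve the problem for all fields. Besides (\ref{st}) and (\ref{met}) we need the identity
\begin{equation}\label{six}
[[x_1,x_2](x_3\circ[x_4,x_5]),x_6]=0
\end{equation}
and, for $m\geq 4$, the polynomials
\[
g_m=[x_1,x_2][x_3,x_4,\ldots,x_m]+[x_2,x_3][x_1,x_4,\ldots,x_m]+[x_3,x_1][x_2,x_4,\ldots,x_m].
\]

\begin{theoremA}
Let $K$ be infinite. The weak identities of $(K_2,H(K_2))$ have the following basis:

{\rm (i)} the identities {\rm (\ref{st})} and {\rm (\ref{met})}, if $p\neq 2,3$;

{\rm (ii)} the identities {\rm (\ref{st})}, {\rm (\ref{met})} and {\rm (\ref{six})}, if $p=3$;

{\rm (iii)} the identities {\rm (\ref{met})} and $g_m=0$, $m=4,5,\ldots$, if $p=2$.

\noindent In each case no identity of the basis follows from the others.
For $p=3$ there is no basis in degree $\leq 5$, and for $p=2$ there is no finite basis.
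\end{theoremA}

Over an arbitrary field, the {\it initial identities} will mean those in (i) if $p\neq 2,3$, those in (ii) if $p=3$,
and (\ref{met}), $g_4=0$, $g_5=0$ if $p=2$.

\begin{theoremB}
Let $K$ have $q$ elements. A basis of the weak identities of $(K_2,H(K_2))$ consists of the initial identities, the identities
\begin{gather}
y^q[x_1,x_2]y^q=y[x_1,x_2]y,\label{f1}\\
(x^{q^2}-x)(y^q-y)(1-[x,y]^{2q-2})=0,\label{f2}
\end{gather}
and
\begin{equation}\label{f3}
\begin{cases}
[x,y]^q=[x,y],&\text{if } q\equiv 1\pmod 4,\\
[x,y]^q=-[x,y],\quad x^{q^2}=x,&\text{if } q\equiv 3\pmod 4,\\
[x,y]^{2q-1}=[x,y],\quad [x^q-x,y^q-y]=0,&\text{if $q$ is even.}
\end{cases}
\end{equation}
\end{theoremB}

We do not claim that this last basis is minimal. Both the positive and the negative statements on finite bases extend further.

\begin{theoremC}
{\rm (i)} If $K$ is finite or $p\neq 2$, then every weak T-ideal containing $T(K_2,H(K_2))$ has a finite basis.

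{\rm (ii)} If $K$ is infinite and $p=2$, then $T(K_n,H(K_n))$ has no finite basis for any $n\geq 2$.
\end{theoremC}

The exceptional characteristics have precedents. The ordinary identities of $K_2$ need an additional generator when $p=3$ \cite{CK1}.
Over an infinite field with $p=2$, M.R. Vaughan-Lee \cite{VL} showed that the Lie algebra $gl_2$ has no finite basis of identities.
Lie analogues of the $g_m$ occur in the basis for $gl_2$ found by Drensky (see \cite{Ds}) and A. Lopatin \cite{Lo}.
The identity (\ref{f2}) is modelled on one of Yu.N. Mal'tsev and E.N. Kuz'min \cite{MK}.
Our proofs do not use the theorem of \cite{D}.

\section{Preliminaries}

All algebras have a unit. We put $x\circ y=xy+yx$, and commutators are left normed.
A {\it pair} $(R,J)$ consists of an associative algebra $R$ and a generating subspace $J$ such that $1\in J$ and $uvu\in J$ for $u,v\in J$.
Then $J$ also contains $u^2$, $u\circ v$ and
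\[
[u,v,w]=u\circ(v\circ w)-v\circ(u\circ w),\quad u,v,w\in J.
\]
Let $A$ be the free associative algebra on $x_1,x_2,\ldots$, and let $SJ$ be the least subspace containing the generators such that
$(A,SJ)$ is a pair. This space is multigraded, and its elements are fixed by the involution $\ast$ which reverses monomials.
For $p\neq 2$ it is the usual free special Jordan algebra, spanned by the monomials in the operation $\circ$.
For $p=2$ it is the free special quadratic Jordan algebra.

A {\it weak T-ideal} is an ideal of $A$ closed under substitutions of elements of $SJ$ for the variables,
and a {\it basis} is a set which generates it as a weak T-ideal. The polynomials vanishing on $J$ form a weak T-ideal $T(R,J)$.
For $p=2$ one could also allow only substitutions built with $\circ$. Theorem A holds for this convention too,
since Sections \ref{low} and \ref{infinite} use no other substitutions.

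Let $I$ be the commutator ideal of $A$, let $P_m$ be the space of multilinear polynomials in $x_1,\ldots,x_m$,
and let $B$ be the algebra of proper polynomials, generated by the commutators $[x_{i_1},\ldots,x_{i_l}]$, $l\geq 2$.
We keep the letters $I$ and $B$ for their images in factor algebras, and write $x^a=x_1^{a_1}x_2^{a_2}\cdots$.
For infinite $K$ we use two standard facts, see \cite[Chapters 4 and 5]{Db}. First, the products
\begin{equation}\label{specht}
x^au_1\cdots u_k,\quad k\geq 0,
\end{equation}
where each $u_j$ has the form $[x_{i_1},\ldots,x_{i_l}]$ with $i_1>i_2\leq\cdots\leq i_l$, form a basis of $A$,
and those with $k\geq r$ span $I^r$. Second, a weak T-ideal $U$ is multigraded and
\begin{equation}\label{proper}
U=\sum_a x^a(U\cap B).
\end{equation}
Moreover, $U$ has a basis of proper multihomogeneous polynomials whose degree in each of their variables is a power of $p$
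(equal to 1 if $p=0$). The usual proofs for T-ideals apply here, because they only substitute linear combinations of 1 and the variables.

Let $E=e_{12}-e_{21}$. For symmetric matrices $X_i=t_i+d_ie_{11}+b_i(e_{12}+e_{21})$ we have
\begin{equation}\label{model}
\begin{gathered}
{}[X_i,X_j]=\Delta_{ij}E,\quad\text{where }\Delta_{ij}=d_ib_j-d_jb_i,\\
E^2=-1,\quad X_i\circ E=\tr(X_i)E,\quad X_iEX_i=\det(X_i)E.
\end{gathered}
\end{equation}
Together with $\Delta_{12}\Delta_{34}+\Delta_{23}\Delta_{14}+\Delta_{31}\Delta_{24}=0$, this shows that (\ref{met}), (\ref{six})
and all $g_m=0$ hold in $(K_2,H(K_2))$. So does (\ref{st}), because
\[
S_4=[x_1,x_2]\circ[x_3,x_4]+[x_2,x_3]\circ[x_1,x_4]+[x_3,x_1]\circ[x_2,x_4]
\]
is equal to $2g_4$ modulo (\ref{met}).

\begin{lemma}\label{five}
Let $p\neq 2$ and let $\varphi(y_1,\ldots,y_5)$ be a function with values in a vector space. Suppose that $\varphi$ is skew-symmetric
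in $y_1,y_2$, is unchanged when $(y_1,y_2)$ and $(y_3,y_4)$ are interchanged, and has zero cyclic sum over $y_3,y_4,y_5$.
Then its cyclic sum over $y_1,y_2,y_3$ is zero.
\end{lemma}

\begin{proof}
For a permutation $ijklm$ of $12345$ the element
$\varphi_{ij|kl}=\sgn(ijklm)\varphi(y_i,y_j,y_k,y_l,y_m)$ depends only on the unordered pair of sets $\{i,j\}$, $\{k,l\}$.
Each set $\{i,j\}$ gives a relation $\varphi_{ij|kl}+\varphi_{ij|lm}+\varphi_{ij|mk}=0$.
Add the six relations with $5\notin\{i,j\}$ and subtract the other four.
The result is $2(\varphi_{12|34}+\varphi_{23|14}+\varphi_{31|24})=0$.
\end{proof}

\section{Weak identities of low degree}\label{low}

In this section $K$ is arbitrary and $(R,J)$ is a pair satisfying the initial identities.
Let $D$ be the span of the elements $[x,y]$, $x,y\in J$. The elements of $D$ commute with each other, $[D,J]\subseteq J$, and
\begin{equation}\label{der}
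x\circ[y,z]+y\circ[x,z]=[x\circ y,z]\in D,\quad x,y,z\in J.
\end{equation}

\begin{proposition}\label{deg5}
For $c,c'\in D$ and $y\in J$ the product $cc'$ is central in $R$, and
\[
c\circ[c',y]=0,\qquad c[c',y]=c'[c,y].
\]
\end{proposition}

\begin{proof}
The commutator of (\ref{der}) with $c$ gives $[y,z]\circ[c,x]+[x,z]\circ[c,y]=0$.
Hence $[y_1,y_2]\circ[y_3,y_4,y_5]$ is skew-symmetric in $y_1,y_2,y_5\in J$, and
\[
h_{kl}=\sgn(ijklm)[y_i,y_j]\circ[y_k,y_l,y_m]
\]
depends only on the set $\{k,l\}$. By the Jacobi identity $h_{kl}+h_{lm}+h_{mk}=0$.
Adding these relations for the triples $ijk$, $ijl$ and subtracting those for $ikl$, $jkl$, we get $2h_{ij}=2h_{kl}$. Also,
\begin{equation}\label{sum}
c\circ[c',y]+c'\circ[c,y]=2[cc',y],
\end{equation}
which gives $h_{ij}=h_{kl}$ when $p=2$. Thus $h_{ij}=h_{kl}$ for disjoint pairs in every characteristic.
Any two intersecting pairs are disjoint from a third one. So all $h_{kl}$ have the same value $h$, and $3h=0$.
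If $p=3$, then (\ref{six}) with $x_3=1$ and (\ref{sum}) give $2h=0$. In all cases $h=0$, i.e. $c\circ[c',y]=0$.

Now $[cc',y]=c[c',y]-c'[c,y]$, and it remains to prove that this element is zero. For $p\neq 2$ this follows from (\ref{sum}).
Let $p=2$. The sum of $g_5(y_1,y_2,y_3,y_4,y_5)$ and $g_5(y_1,y_2,y_4,y_3,y_5)$ gives
\[
[[y_2,y_3][y_1,y_4],y_5]=[[y_1,y_3][y_2,y_4],y_5].
\]
Hence $\beta_m=[[y_i,y_j][y_k,y_l],y_m]$ depends only on $m$. The element $c=[y_1,y_2]=y_1\circ y_2$ lies in $J$, and
\[
\beta_3+\beta_4+\beta_5=c([y_3,y_4,y_5]+[y_4,y_5,y_3]+[y_5,y_3,y_4])+g_4(y_3,y_4,y_5,c)=0.
\]
The same holds for any three indices. Therefore all $\beta_m$ are equal, and $\beta_m=3\beta_m=0$.
\end{proof}

\begin{proposition}\label{deg6}
The pair $(R,J)$ satisfies $g_4=g_5=0$. For $c,c'\in D$ and $y,z\in J$ the element $c(y\circ c')=c'(y\circ c)$ is central, and
\begin{equation}\label{odd}
[c[c',y],z]=[c,z][c',y]+c[c',y,z]=2cc'[y,z].
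\end{equation}
\end{proposition}

\begin{proof}
For $p=2$ the first assertion is assumed. For $p\neq 2$ we have $2g_4=S_4=0$, and $g_5=0$ by Proposition \ref{deg5} and
Lemma \ref{five} applied to $[y_1,y_2][y_3,y_4,y_5]$. By Proposition \ref{deg5} the element
\begin{equation}\label{circ}
c(y\circ c')=2cc'y-c[c',y]
\end{equation}
is symmetric in $c,c'$. Consider $\psi=[[y_1,y_2](y_3\circ[y_4,y_5]),z]$.
By (\ref{der}) and the centrality of $cc'$ it is skew-symmetric in $y_3,y_4$.
By the symmetry of (\ref{circ}) it is then skew-symmetric in all of $y_1,\ldots,y_5$.
Its cyclic sum over $y_1,y_2,y_4$ is therefore $3\psi$. This sum vanishes by (\ref{circ}) and $g_4=g_5=0$.
Hence $\psi=0$ for $p\neq 3$, and for $p=3$ this is the assumption (\ref{six}).
Finally, (\ref{odd}) is obtained by commuting (\ref{circ}) with $z$.
\end{proof}

\section{Weak identities over infinite fields}\label{infinite}

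Here $K$ is infinite, $T$ is the weak T-ideal generated by the identities listed in Theorem A, and $F=A/T$.
We apply Section \ref{low} to $F$ and the image of $SJ$.

\begin{proposition}\label{span}
The algebra $F$ is spanned by the products $x^aw$, where $w=1$ or
\begin{equation}\label{stand}
\begin{gathered}
w=[x_{i_1},x_{j_1}]\cdots[x_{i_{r-1}},x_{j_{r-1}}][x_{i_r},x_{j_r},x_{k_1},\ldots,x_{k_s}],\quad r\geq 1,\ s\geq 0,\\
i_1<j_1,\ \ldots,\ i_r<j_r,\quad i_1\leq\cdots\leq i_r\leq k_1\leq\cdots\leq k_s,\quad j_1\leq\cdots\leq j_r.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The ideal $I^r$ starts in degree $2r$. In view of (\ref{specht}) it is enough to express a product of $r$ commutators
through the elements (\ref{stand}) modulo $I^{r+1}$.

A commutator of even length lies in $D$, and one of odd length has the form $[c,z]$, $c\in D$.
By Proposition \ref{deg5} and (\ref{odd}), a product $uu'$ of two commutators is congruent modulo $I^3$ to an element
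$cc'$ or $c[c',z]$ with $c,c'\in D$. The same two statements then give $[uu',y]\in I^3$ for each generator $y$, that is,
\begin{equation}\label{move}
[u,y]u'\equiv-u[u',y]\pmod{I^3}.
\end{equation}
Hence, up to sign, the class of a product of $r$ commutators has the form
\begin{equation}\label{class}
c_1\cdots c_{r-1}[c_r,y_1,\ldots,y_s]+I^{r+1},
\end{equation}
where the $y_i$ are generators and each $c_i$ is a commutator of two generators.
This class is symmetric in the $y_i$, since $[u,y,z]-[u,z,y]=[u,[y,z]]\in I^2$.
It is also symmetric in the $c_i$. Indeed, they commute, and by (\ref{move}) and Proposition \ref{deg5}
\[
c[c',y_1,\ldots,y_s]\equiv(-1)^s[c,y_s,\ldots,y_1]c'=c'[c,y_s,\ldots,y_1]\pmod{I^3}.
\]

Fix a number $N$ greater than all indices which occur. We write (\ref{class}) as a commutative product of symbols,
with $(i,j)$ for each factor $[x_i,x_j]$ among the $c$'s and $(k,N)$ for each $x_k$ among the $y$'s. We may assume $i<j$ in every symbol.
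Inside such a product we have
\begin{equation}\label{pl}
(i,l)(j,k)=(i,k)(j,l)-(i,j)(k,l),\quad i<j<k<l\leq N.
\end{equation}
For $l=N$ this is the Jacobi identity. For $l<N$ it follows from $g_{s+4}=0$ if $s=0$ or $p=2$.
In the remaining case it follows from Lemma \ref{five}, applied to (\ref{class}) as a function of the four entries of $c_{r-1},c_r$ and of $y_1$.

We finish with the classical straightening of Pl\"ucker coordinates.
Replacing the left side of (\ref{pl}) by the right side decreases, in both resulting terms, the sum of $(j-i)^2$ over all symbols $(i,j)$.
So we arrive at products to which (\ref{pl}) does not apply. Their symbols can be ordered so that both coordinates are nondecreasing,
and these products are the classes of the elements (\ref{stand}).
\end{proof}

\begin{proposition}\label{basis}
$T=T(K_2,H(K_2))$.
\end{proposition}

\begin{proof}
We have seen that $T\subseteq T(K_2,H(K_2))$. Let $t_i,d_i,b_i$ in (\ref{model}) be independent commuting variables.
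Since $K$ is infinite, it suffices to show that the values $X^aw(X)$ of the products in Proposition \ref{span} are linearly independent.
The matrices $w(X)$ do not involve the $t_i$. By taking the terms of highest degree in the $t_i$ in a linear relation,
we reduce to the independence of the $w(X)$.

For $w$ as in (\ref{stand}), the component of $w(X)$ of lowest degree in the $b_i$ is
\[
\Delta_{i_1j_1}\cdots\Delta_{i_rj_r}d_{k_1}\cdots d_{k_s}\,E^{r-1}((-1)^se_{12}-e_{21}),
\]
and the constant matrix here is invertible. In the lexicographic order with $d_1>d_2>\cdots>b_1>b_2>\cdots$ the scalar factor
has leading monomial $d_{i_1}\cdots d_{i_r}d_{k_1}\cdots d_{k_s}b_{j_1}\cdots b_{j_r}$, which determines $w$.
Hence these components, together with 1, are linearly independent, and so are the $w(X)$.
\end{proof}

\section{Independence of the identities}

The field $K$ is still infinite. We start with the multilinear consequences of degree 4.
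The identity (\ref{six}) and the $g_m$ with $m>4$ have none.
Those of (\ref{st}) satisfy $f^{\ast}=f$ and those of (\ref{met}) satisfy $f^{\ast}=-f$.
Hence for $p\neq 2$ neither (\ref{st}) nor (\ref{met}) can be omitted.
Let $p=2$. The six products $[x_i,x_j][x_k,x_l]$ in $P_4$ are linearly independent.
Every permutation of $g_4$ contains an even number of them with $x_4$ in the first factor, while (\ref{met}) contains one.
So (\ref{met}) cannot be omitted in this case either.

\begin{proposition}\label{three}
If $p=3$, then {\rm (\ref{six})} does not follow from the weak identity $[x_1,x_2][x_3,x_4]=0$.
\end{proposition}

\begin{proof}
The basis (\ref{specht}) shows that $P_6\cap I^2=W_0\oplus W_1$. Here $W_1$ is spanned by the products of two commutators of length 3,
and $W_0$ is spanned by the multilinear elements of $I^3$ and of the spaces $x_iI^2$, and by the products, in either order,
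of commutators of lengths 2 and 4. Both summands are invariant under permutations of the variables. Define a linear function by
\[
\lambda(W_0)=0,\quad\lambda([x_i,x_j,x_k][x_l,x_m,x_n])=\sgn(ijklmn).
\]
This is well defined: the only relations among these products come from anticommutativity and the Jacobi identity in each factor, and $3=0$.
We have $\lambda(\sigma f)=\sgn(\sigma)\lambda(f)$ for each permutation $\sigma$. Thus $\lambda$ vanishes on polynomials symmetric in two variables.

The consequences of $[x_1,x_2][x_3,x_4]$ in $P_6$ are spanned by the products $v[u_1,u_2][u_3,u_4]w$, where $v,w$ are monomials and
the $u_i$ are nonconstant Jordan monomials. If some $u_i$ has degree $>1$, then it contains a factor $x_j\circ x_k$,
and $\lambda$ vanishes on the product. If $v\neq 1$, the product lies in $W_0$. There remain the products $cc'yz$,
where $c,c'$ are commutators of length 2 and $y,z$ are variables. Since $cc'[y,z]\in W_0$, we have
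$2\lambda(cc'yz)=\lambda(cc'(y\circ z))=0$.

So $\lambda$ vanishes on all these consequences. But by (\ref{circ}), which holds in $A$,
\[
\lambda([c(y\circ c'),z])=\lambda(2[cc'y,z]-c[c',y,z]-[c,z][c',y])=\pm 1.\qedhere
\]
\end{proof}

\begin{proposition}\label{two}
If $p=2$, then $g_m=0$ does not follow from {\rm (\ref{met})} and the identities $g_k=0$, $k\neq m$.
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_m$ be a basis of $K^m$. Let $\omega$ be the bilinear form with $\omega(e_i,e_j)=1$ for $i<j$ and $\omega(e_i,e_j)=0$ otherwise.
For a nonconstant monomial $w$ with first letter $x_i$ and last letter $x_j$ put
\[
\varepsilon(w)=1,\quad l(w)=e_i,\quad r(w)=e_j,\quad\lambda(w)=\omega(e_i,e_j),
\]
and extend these maps linearly. For $f,g$ without constant terms,
\[
l(fg)=\varepsilon(g)l(f),\quad r(fg)=\varepsilon(f)r(g),\quad\lambda(fg)=\omega(l(f),r(g)).
\]
As $\varepsilon(I)=0$, the maps $l,r$ vanish on $I^2$, and $\lambda$ vanishes on $x_iI^2$ and $I^2x_i$.
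The polynomials (\ref{met}) and $g_k$ lie in $I^2$ and become zero when a variable is replaced by 1.
To compute $\lambda$ on their consequences in $P_m$, it is therefore enough to evaluate them on nonconstant multilinear
$u_1,u_2,\ldots\in SJ$ in disjoint sets of variables.

Since $u_i^{\ast}=u_i$, we have $l(u_i)=r(u_i)$. Call this vector $l_i$ and put $\varepsilon_i=\varepsilon(u_i)$.
Then $\omega(l_i,l_j)+\omega(l_j,l_i)=\varepsilon_i\varepsilon_j$ for $i\neq j$, and
\[
l([u_1,\ldots,u_s])=r([u_1,\ldots,u_s])=(\varepsilon_2l_1+\varepsilon_1l_2)\varepsilon_3\cdots\varepsilon_s.
\]
It follows that $\lambda([[u_1,u_2],[u_3,u_4]])=4\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4=0$.
Summing over the cyclic permutations of $1,2,3$, we also obtain
\[
\lambda(g_k(u_1,\ldots,u_k))=\varepsilon_5\cdots\varepsilon_k\sum
\omega(\varepsilon_2l_1+\varepsilon_1l_2,\ \varepsilon_4l_3+\varepsilon_3l_4)=3\varepsilon_1\cdots\varepsilon_k,
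\]
because the terms containing $l_4$ cancel in pairs. In particular $\lambda(g_m)=1$.
If $k\neq m$, then some $u_i$ has degree $>1$. Its monomials occur in pairs $w\neq w^{\ast}$ with equal coefficients, so $\varepsilon_i=0$.
Hence $\lambda$ vanishes on all consequences in $P_m$ of (\ref{met}) and of the $g_k$, $k\neq m$.
\end{proof}

For $p=3$, the identities (\ref{st}), (\ref{met}) and the consequences of (\ref{six}) of degree 5 all follow from $[x_1,x_2][x_3,x_4]=0$.
By Propositions \ref{basis} and \ref{three}, the identities of $(K_2,H(K_2))$ of degree $\leq 5$ do not imply (\ref{six}).
For $p=2$ and $m\geq 5$, the identities of degree $<m$ follow from (\ref{met}) and $g_4,\ldots,g_{m-1}$, so they do not imply $g_m=0$.
This proves Theorem A.

\section{Weak identities over finite fields}

Let $K=\mathbb F_q$. We first check that the identities of Theorem B hold in $(K_2,H(K_2))$.
The formulas (\ref{model}) give (\ref{f1}) and the identities for the powers of $[x,y]$.
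If $x^{q^2}\neq x$, then $x$ is the sum of a scalar and a nonzero nilpotent symmetric matrix $x_0$.
Such an $x_0$ exists exactly when $-1$ is a square in $K$, i.e. when $q\not\equiv 3\pmod 4$.
If in addition $[x,y]=0$, then $y\in K+Kx_0$, and both $x^{q^2}-x$ and $y^q-y$ lie in $Kx_0$.
If $[x,y]\neq 0$, then $[x,y]^{2q-2}=1$. This proves (\ref{f2}).
For even $q$ the symmetric matrix $x^q-x$ has trace zero, so it belongs to the commutative algebra $K+KE$.

\begin{proposition}\label{irreducible}
Let a pair $(R,J)$ satisfy the identities of Theorem B. If $R$ is subdirectly irreducible and not commutative, then $(R,J)\cong(K_2,H(K_2))$.
\end{proposition}

\begin{proof}
The only central idempotents of $R$ are 0 and 1. Hence every central $\zeta$ with $\zeta^q=\zeta$ lies in $K$.
For $c=[a,b]$ with $a,b\in J$, the identities (\ref{f3}) give $c^{2q-1}=c$. By Proposition \ref{deg5},
\begin{equation}\label{square}
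c^2\in K,\quad\text{and $c^2=0$ only if $c=0$.}
\end{equation}
Fix $a,b$ with $c\neq 0$. For $y\in J$ put
\[
\tau(y)=c^{-1}(y\circ c)=y+c^{-1}yc,\qquad\nu(y)=\tau(y)y-y^2=c^{-1}ycy.
\]
By Proposition \ref{deg6}, $\tau(y)$ is central and $y\circ c'=\tau(y)c'$ for all $c'\in D$.
Therefore $[\nu(y),z]=\tau(y)[y,z]-y\circ[y,z]=0$ for $z\in J$, and $\nu(y)$ is central.
Since $c^{-1}yc=\tau(y)-y$ commutes with $y$, the identity (\ref{f1}) gives $\nu(y)^q=\nu(y)$.
Thus $\nu(y)\in K$, and $\tau(y)=\nu(y+1)-\nu(y)-1\in K$. Linearizing $y^2=\tau(y)y-\nu(y)$ we get
\begin{equation}\label{quad}
y\circ v-\tau(y)v-\tau(v)y\in K,\quad y,v\in J.
\end{equation}

Consequently the subalgebra $R_0$ generated by $a,b$ is spanned by $1,a,b,ab$.
Its simple factor algebras are not commutative, because $c$ is invertible in $R_0$. By Wedderburn's theorems $R_0\cong K_2$.
The span $V$ of $1,a,b$ has dimension 3, so it coincides with $\{v\in K_2\mid\tr(cv)=0\}$.
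If the traceless matrix $c$ were scalar, then $q$ would be even and $e_{12},e_{21}\in V$, contrary to $[x^q-x,y^q-y]=0$.
Further, $-c^2=\mu^2$ for some nonzero $\mu\in K$. This is clear for even $q$, and for odd $q$ (\ref{f3}) gives $(-c^2)^{(q-1)/2}=1$.
Hence $c$ is conjugate to $\mu E$, and we may assume that $c=\mu E$ and $V=H(K_2)$.

It remains to prove that $J=V$. Regard $R$ as the algebra of $2\times 2$ matrices over the centralizer of $R_0$, and let $y=(y_{ij})\in J$.
From $y\circ E=\tau(y)E$ we obtain $y_{12}=y_{21}$ and $y_{11}+y_{22}\in K$.
The lower right entry of (\ref{quad}) for $v=e_{11}$ gives $y_{22}\in K$. Finally, apply (\ref{square}) to
\[
[e_{11},y+\kappa(e_{12}+e_{21})]=(y_{12}+\kappa)E,\quad\kappa\in K.
\]
For odd $q$ the values $\kappa=0,1$ give $y_{12}\in K$. For even $q$ choose $\kappa$ with $\kappa^2=y_{12}^2$, and then $y_{12}=\kappa$.
So $y\in V$.
\end{proof}

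\begin{proof}[Proof of Theorem B]
Suppose that $f(x_1,\ldots,x_k)\in T(K_2,H(K_2))$ does not follow from the listed identities.
Factor $A$ by an ideal which contains all their consequences and is maximal among such ideals not containing $f$.
We obtain a subdirectly irreducible algebra $R$ in which $f\neq 0$. By Proposition \ref{irreducible} it is commutative.

Let $\bar f$ be the image of $f$ in $K[x_1,\ldots,x_k]$, and let $\mathfrak a$ and $\mathfrak b$ be the ideals generated
by all $x_i^{q^2}-x_i$ and by all $x_i^q-x_i$, respectively. The space $H(K_2)$ contains a subalgebra isomorphic to $\mathbb F_{q^2}$.
For odd $q$ it is generated by $\left(\begin{smallmatrix}\alpha&\beta\\ \beta&-\alpha\end{smallmatrix}\right)$ with $\alpha^2+\beta^2$ a nonsquare,
and for even $q$ by $\left(\begin{smallmatrix}1&\beta\\ \beta&0\end{smallmatrix}\right)$ with $t^2+t+\beta^2$ irreducible.
Hence $\bar f\in\mathfrak a$. For $q\equiv 3\pmod 4$ this gives $f=0$ in $R$, a contradiction.

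For the other $q$, the space $H(K_2)$ also contains a copy of $K[t]/(t^2)$.
Then $\bar f\in\mathfrak m^2$ for each maximal ideal $\mathfrak m$ with residue field $K$.
Now $\mathfrak b$ is the product of these maximal ideals, and $\mathfrak a$ is the product of $\mathfrak b$ and the maximal ideals
with residue field $\mathbb F_{q^2}$. By comaximality $\bar f\in\mathfrak{ab}$, and (\ref{f2}) again gives $f=0$ in $R$.
\end{proof}

\section{The finite basis property}

We begin with Theorem C (ii). Put $T_n=T(K_n,H(K_n))$. For infinite $K$ with $p=2$ we have shown that $T_2$ has no basis of bounded degree.
So it suffices to prove the next statement. Its proof uses Formanek's device \cite{Fo} of inserting powers of a diagonalizable matrix.

\begin{proposition}
Let $K$ be infinite and $n\geq 2$. If $T_n$ has a basis in degree $\leq d$, then $T_{n-1}$ has a basis in degree $\leq d-1$.
\end{proposition}

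\begin{proof}
First let $h=\sum h_ix_i\in T_n$. We claim that all $h_i\in T_{n-1}$. Take $a_j\in H(K_{n-1})$, a column $v\in K^{n-1}$ and $\kappa\in K$, and put
\[
X_i=\begin{pmatrix}a_i&\kappa v\\ \kappa v^{\top}&0\end{pmatrix},\qquad X_j=\begin{pmatrix}a_j&0\\0&0\end{pmatrix},\quad j\neq i.
\]
The last column of $h(X)=0$ is $\kappa h_i(X)\binom{v}{0}$. Its coefficient of $\kappa$ gives $h_i(a)v=0$, as claimed.

Let $U$ be the weak T-ideal generated by the elements of $T_{n-1}$ of degree $\leq d-1$, and let $J$ be the image of $SJ$ in $A/U$. The space
\[
G=\begin{pmatrix}J&A/U\\0&K\end{pmatrix}
\]
contains 1 and is closed under the operation $uvu$. Every $h\in T_n$ of degree $\leq d$ vanishes on $G$.
Indeed, the set of such $h$ is invariant under $x_i\mapsto x_i+\kappa_i$, so it is enough to substitute matrices with zero second row.
For these matrices each $h_ix_i$ vanishes, because $h_i\in U$. By the hypothesis, the whole of $T_n$ vanishes on $G$.

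Now let $f(x_1,\ldots,x_k)\in T_{n-1}$. With new variables $y,z$ and a central indeterminate $t$, define $f_i\in A$ and $\widehat f$ by
\[
f((y-t)x_1(y-t),\ldots,(y-t)x_k(y-t))=\sum_{i\geq 0}f_it^i,\qquad\widehat f=\sum_{i\geq 0}f_izy^i.
\]
We show that $\widehat f\in T_n$. We may pass to the algebraic closure of $K$ and, by density, assume that the symmetric matrix $y$ has
distinct eigenvalues $\gamma_1,\ldots,\gamma_n$. Its eigenvectors form an orthogonal basis. Hence they are not isotropic and can be normalized,
also when $p=2$. So we may assume that $y$ is diagonal. Then
\[
\widehat f=\sum_{j=1}^nf((y-\gamma_j)x_1(y-\gamma_j),\ldots,(y-\gamma_j)x_k(y-\gamma_j))ze_{jj}=0,
\]
since the arguments of $f$ in the $j$-th summand are symmetric matrices with zero $j$-th row and column.

Thus $\widehat f$ vanishes on $G$. Substitute $x_ie_{11}$ for $x_i$, $e_{11}$ for $y$ and $e_{12}$ for $z$.
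Then $zy=0$, and the value of $\widehat f$ is $(f+U)e_{12}$. Hence $f\in U$.
\end{proof}

For Theorem C (i) we use the following case of the main theorem of J. Draisma, R.H. Eggermont, R. Krone and A. Leykin \cite{DEKL}.
{\it In each of the commutative algebras $K[\xi_i\mid i\geq 1]$ and $Q=K[\xi_i,\xi_i\eta_j\mid i,j\geq 1]\subset K[\xi,\eta]$,
every ideal invariant under permutations of the indices is generated by finitely many orbits of elements.}
For the first algebra this is due to D.E. Cohen \cite{Co}.

Let $K$ be finite and let $U$ be a weak T-ideal properly containing $T_2$. Then $[x_1,x_2]\in U$.
Otherwise $A/U$ would have a noncommutative subdirectly irreducible factor algebra, and Proposition \ref{irreducible} would give $U\subseteq T_2$.
So $U$ has a finite basis by Cohen's theorem.

From now on $K$ is infinite and $p\neq 2$, and we work in $F=A/T_2$. Over the algebraic closure $E$ is diagonalizable,
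so the space $\{v\mid\tr(Ev)=0\}$ of symmetric matrices is conjugate to the span of $1,e_{12},e_{21}$. We may therefore identify the generators of $F$ with
\[
x_i=t_i+v_i,\quad v_i=\xi_ie_{12}+\eta_ie_{21},
\]
where $t_i,\xi_i,\eta_i$ are commuting variables. Let $C$ be the algebra generated by the $v_i$ and let $C'$ be its commutator ideal.
Setting $\xi_i=\eta_i=-t_i=z_i$ and acting on the column $\binom{1}{1}$, we obtain a homomorphism
\[
\rho:K[t]\otimes C\to K[z],\quad\rho(v_i)=z_i,\quad\rho(x_i)=0,
\]
which identifies $C/C'$ with $K[z]$. Taking the sum of the entries of the first row gives a linear map $\iota:C\to Q$,
with $\iota(v_iv_jv_k\cdots)=\xi_i\eta_j\xi_k\cdots$. It is injective, because the two entries have degrees of different parity
and determine the second row by interchanging $\xi$ and $\eta$.

\begin{lemma}\label{noeth}
We have $C'\subseteq B\subseteq C$. Every graded left ideal $L$ of $C$ which is invariant under permutations of the indices
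is generated by elements of bounded degree.
\end{lemma}

\begin{proof}
Commutators do not involve the $t_i$, so $B\subseteq C$. The matrices $v_k\circ v_l$ are scalar, and $c=[v_i,v_j]$ anticommutes with each $v_k$. Hence
\[
[c,v_k]=2cv_k,\quad[c,v_k,v_l]=2c(v_k\circ v_l),\quad 2v_kv_l=v_k\circ v_l+[v_k,v_l].
\]
These formulas express each $cv_{k_1}\cdots v_{k_s}$ through products of commutators. Thus $C'\subseteq B$.

Grade $Q=\bigoplus_{k\geq 0}Q_k$ by $\deg_{\xi}-\deg_{\eta}$. Since $\iota(v_iv_jf)=\xi_i\eta_j\iota(f)$, the even and odd parts of $L$
are mapped onto $Q_0$-submodules $L_k\subseteq Q_k$, $k=0,1$. The ideal $QL_k$ is generated by finitely many orbits, which may be chosen in $L_k$.
Taking components in $Q_k$, we see that they generate $L_k$ over $Q_0$.
\end{proof}

Fix a weak T-ideal $U$ of $F$. By Lemma \ref{noeth} there is a $d$ such that $U\cap B\subseteq CM$,
where $M$ is the space of elements of $U\cap B$ of degree $\leq d$. The weak T-ideal $U_0$ generated by $M$ has a finite basis and contains $C'M$.
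Consider the $K[z]$-module $CM/C'M$ and the natural surjection
\[
\pi:K[z]\otimes M\to CM/C'M.
\]
By means of $\iota$ we regard $K[z]\otimes M$ as a subspace of $K[z,\xi,\eta]$, where $z_i,\xi_i,\eta_i$ have the multidegree of $x_i$.
If $V$ is a weak T-ideal with $U_0\subseteq V\subseteq U$, then $C'M\subseteq V\cap B\subseteq CM$, and we put
\[
V^{\sharp}=\pi^{-1}((V\cap B)/C'M).
\]

\begin{lemma}\label{subst}
Let $\theta$ be a substitution of Jordan elements $x_i\mapsto\tau_i+\sum_j\lambda_{ij}v_j$, where $\tau_i$ and $\lambda_{ij}$ are polynomials
in the scalars $t_k$ and $v_k\circ v_l$. Then $V^{\sharp}$ is invariant under the endomorphism $\widehat\theta$ of $K[z,\xi,\eta]$ given by
\[
z_i\mapsto\sum_j\rho(\lambda_{ij})z_j,\quad\xi_i\mapsto\sum_j\rho(\lambda_{ij})\xi_j,\quad\eta_i\mapsto\sum_j\rho(\lambda_{ij})\eta_j.
\]
\end{lemma}

\begin{proof}
Extend the projection $CM\to CM/C'M$ to a map $\widetilde\rho$ on $K[t]\otimes CM$ by letting $t_i$ act as $-z_i$.
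Then $\widetilde\rho(aw)=\rho(a)\widetilde\rho(w)$ for $a\in K[t]\otimes C$. From (\ref{proper}) and $\rho(x_i)=0$ we get
$\widetilde\rho(V)=(V\cap B)/C'M$.

Let $f=\sum\rho(a_k)\otimes w_k\in V^{\sharp}$, where $a_k\in C$ and $w_k\in M$. Then $w=\sum a_kw_k\in V\cap B$,
and $\theta(w)\in V$ is obtained from $w$ by the substitution $v_i\mapsto\sum_j\lambda_{ij}v_j$.
The space $M$ is invariant under linear substitutions over the infinite field $K$. Hence each $w_k$ is sent to a polynomial in the $\lambda_{ij}$
with coefficients in $M$, and $\widehat\theta(1\otimes w_k)$ is the same polynomial in the $\rho(\lambda_{ij})$.
The image of $a_k$ is mapped by $\rho$ to $\widehat\theta(\rho(a_k))$.
So $\widehat\theta(f)\in K[z]\otimes M$ and $\pi(\widehat\theta(f))=\widetilde\rho(\theta(w))\in\widetilde\rho(V)$.
\end{proof}

The last step follows the method of G. Higman \cite{Hi} and Cohen \cite{Co}.

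\begin{proposition}
The weak T-ideal $U$ has a finite basis.
\end{proposition}

\begin{proof}
Call a multidegree $(n_1,\ldots,n_r)$ admissible if all $n_i$ are powers of $p$ (equal to 1 if $p=0$) and $n_1$ is the least of them.
We order the monomials $\prod z_i^{n_i-\alpha_i-\beta_i}\xi_i^{\alpha_i}\eta_i^{\beta_i}$ of a given multidegree
lexicographically by the sequences
\[
(\alpha_1+\beta_1,\ \alpha_1,\ \alpha_2+\beta_2,\ \alpha_2,\ \ldots).
\]
Suppose that $U$ has no finite basis. We construct finitely based weak T-ideals $U_0\subset U_1\subset\cdots\subset U$ as follows.
Since $U$ is generated by proper elements of admissible multidegrees, $U^{\sharp}\setminus U_{k-1}^{\sharp}$ contains an element of such a multidegree.
Among its elements of this multidegree choose $f_k$ with least leading monomial.
Let $U_k$ be generated by $U_{k-1}$ and a representative of $\pi(f_k)$ in $U\cap B$.

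Encode the leading monomial of $f_k$ by the word with letters $(n_i,\alpha_i,\beta_i)$. Note that $\sum(\alpha_i+\beta_i)\leq d$.
Along a subsequence, this sum and $(\alpha_1,\beta_1)$ are constant and $n_1$ does not decrease.
Higman's lemma \cite{Hi} says that the words over a well-quasi-ordered alphabet are well-quasi-ordered by embedding.
We apply it to our words without their first letters. It gives $k<l$, with words $(n_i,\alpha_i,\beta_i)_{i\leq r}$ and
$(n'_j,\alpha'_j,\beta'_j)_{j\leq r'}$, and a strictly increasing map $\varphi$ such that
\[
\varphi(1)=1,\quad n_i\leq n'_{\varphi(i)},\quad(\alpha_i,\beta_i)=(\alpha'_{\varphi(i)},\beta'_{\varphi(i)}).
\]
The two sums are equal, so $\alpha'_j=\beta'_j=0$ outside the image of $\varphi$.

For $1<i\leq r$ let $u_i$ be the power of $x_{\varphi(i)}$ with exponent $n'_{\varphi(i)}/n_i$. Let $u_1$ be a $\circ$-product of the powers
$x_j^{n'_j/n_1}$ over all $j\leq r'$ different from $\varphi(2),\ldots,\varphi(r)$. All these exponents are powers of $p$ (or 1).
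Let $\theta$ be the substitution $x_i\mapsto u_i$, and let $m_i\in K[z]$ be the monomial with the multidegree of $u_i$. We claim that
\begin{equation}\label{hat}
\widehat\theta(z_i)=\kappa_im_i,\quad\widehat\theta(\xi_i)=\sum_j\kappa_{ij}\frac{m_i}{z_j}\xi_j,\quad
\widehat\theta(\eta_i)=\sum_j\kappa_{ij}\frac{m_i}{z_j}\eta_j,
\end{equation}
where $j$ runs over the variables of $u_i$ and all $\kappa_i,\kappa_{ij}\in K$ are nonzero.
For a single power this follows from $x_j^e=t_j^e+(v_j^2)^{(e-1)/2}v_j$.
Next let $u=\tau+v$ and $u'=\tau'+v'$ be nonconstant Jordan monomials in disjoint sets of variables, with scalar parts $\tau,\tau'$.
The traceless part of $u\circ u'$ is $2(\tau'v+\tau v')$. Since $\rho(\tau)=-\rho(v)$ and $\rho(\tau')=-\rho(v')$,
its image under $\rho$ is $-4\rho(v)\rho(v')$. The images of the coefficients of $v$ and of $v'$ are multiplied by $-2\rho(v')$ and by $-2\rho(v)$,
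respectively. This proves (\ref{hat}) by induction.

By (\ref{hat}), $\widehat\theta$ sends each monomial of multidegree $(n_i)$ to a polynomial of multidegree $(n'_j)$.
The leading term of this polynomial arises by choosing $j=1$ in every factor $\widehat\theta(\xi_1)$ and $\widehat\theta(\eta_1)$.
In other words, the exponents of $\xi_i,\eta_i$ move to the position $\varphi(i)$, and the other positions receive zeros.
This operation strictly preserves our order. Hence $\widehat\theta(f_k)$ and $f_l$ have the same leading monomial.
By Lemma \ref{subst}, $\widehat\theta(f_k)\in U_{l-1}^{\sharp}$. So for a suitable $\kappa\in K$ the element
$f_l-\kappa\widehat\theta(f_k)$ lies in $U^{\sharp}\setminus U_{l-1}^{\sharp}$ and has a smaller leading monomial than $f_l$.
This contradiction proves the proposition, and with it Theorem C.
\end{proof}

\end{document}
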